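\documentclass{amsart}
\usepackage[a4paper, total={6in, 9.5in]}{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\sset}{\mathbf{sSet}}
\newcommand{\dset}{\mathbf{dSet}}
\newcommand{\lset}{\mathbf{lSet}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\lsp}{\mathbf{sSet}^{\LL^{\mathrm{op}}}}
\newcommand{\sspcat}{\mathbf{sSet}^{\Delta^{\mathrm{op}}}_{\mathrm{Cat}}}
\newcommand{\dspop}{\mathbf{sSet}^{\Omega^{\mathrm{op}}}_{\mathrm{Op}}}
\newcommand{\op}{\mathbf{Op}}
\newcommand{\Opi}{\mathrm{Op}_\infty}
\newcommand{\Fin}{\mathbf{Fin}}
\newcommand{\FF}{\mathbf{F}}
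\newcommand{\bv}{\otimes_{\mathrm{BV}}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Env}{Env}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ho}{ho}

\title[A symmetric monoidal model structure for $\infty$-operads]{A symmetric monoidal model structure on levelled sets\\ for the theory of $\infty$-operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a closed symmetric monoidal model structure for $\infty$-operads on the category of presheaves of sets on levelled trees. It extends the Joyal model structure with its cartesian product. The cofibrations are the normal monomorphisms, the fibrant objects are defined by inner horn fillers, and an arbitrary map is a weak equivalence exactly when an explicit map of simplicial sets is a Joyal equivalence. The model is Quillen equivalent to dendroidal sets and presents the Boardman--Vogt tensor product, with no restriction on constants. We also show that no choice of tensor product achieves this on dendroidal sets or dendroidal spaces. As an application, we prove refinement, unique factorization and cancellation theorems for tensor products of reduced $\infty$-operads without constants.
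\end{abstract}

\maketitle

\section{Introduction}

Much of the theory of quasi-categories rests on the fact that the Joyal model structure is cartesian closed. Products and functor categories are given by the naive formulas, and the exponential law is an isomorphism. For operads, the role of the product is played by the Boardman--Vogt tensor product $P\bv Q$, whose algebras are the $P$-algebras in $Q$-algebras \cite{BV}. An operadic counterpart of Joyal's theory should therefore be a category of presheaves, containing simplicial sets and operads, with a symmetric monoidal model structure in which $\infty$-operads are defined by filling inner horns.

Dendroidal sets were introduced with this aim, and were at first believed to achieve it \cite{MW,CM1}. It was later found that their tensor product is not associative, and that the pushout-product axiom fails in the presence of constants; see the erratum to \cite{CM1} and \cite[Chapter~4]{HeM}. Even the enrichment over simplicial sets holds only in a weak sense \cite{HHM}. Lurie's preoperads have a complementary defect: they form a monoidal model category which is not symmetric \cite[Section~2.2.5]{HA}. The problem persists in recent models. Moser and Nuiten \cite{MN} construct a cartesian closed model structure $\sspcat$ whose fibrant objects are all Segal spaces. Its dendroidal counterpart $\dspop$, due to Candeias and Guti\'errez \cite{CG}, is only homotopically enriched over it.

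At the level of $\infty$-categories the tensor product is well established \cite{HA,HiM,BS}. A general theorem of Nikolaus and Sagave \cite{NS} then provides \emph{some} symmetric monoidal model category presenting it. That model comes from an abstract strictification, and offers no combinatorial description of $\infty$-operads or of their tensor product.

In this paper we construct a model with all the properties asked for above. We replace trees by \emph{levelled trees}, that is, chains of maps of finite sets
$$A_0\longrightarrow A_1\longrightarrow\cdots\longrightarrow A_n=\{*\}.$$
Two such chains of the same length can be multiplied level by level, and this gives an associative and symmetric tensor product on the category $\lset$ of presheaves. Every presheaf $X$ also has an \emph{envelope} $\Env X$, a simplicial set whose simplices are forests of elements of $X$. The main result is the following (see Theorems~\ref{thm:existence}, \ref{thm:quillen} and~\ref{thm:bv}).

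\begin{thm}\label{thm:main}
The category $\lset$ carries a left proper, cofibrantly generated, closed symmetric monoidal model structure such that:
\begin{itemize}
\item[{\rm (i)}] The cofibrations are the normal monomorphisms.
\item[{\rm (ii)}] The fibrant objects are those with fillers for all inner horns.
\item[{\rm (iii)}] A map $f$ is a weak equivalence (resp.\ a fibration) if and only if $\Env f$ is one in the Joyal model structure. Between fibrant objects, these maps are the Dwyer--Kan equivalences (resp.\ the isofibrations).
\item[{\rm (iv)}] The slice over the unit is the Joyal model structure, with its cartesian product.
\end{itemize}
Moreover, forgetting levels induces a left Quillen equivalence $\dset\to\lset$. It identifies the symmetric monoidal $\infty$-category presented by $\lset$ with that of $\infty$-operads under the Boardman--Vogt tensor product.
\end{thm}

The same method gives a version of $\dspop$ which is symmetric monoidal and strictly enriched over $\sspcat$ (Theorem~\ref{thm:segal}). One may ask whether a better tensor product on dendroidal objects would have sufficed. It would not (see Theorem~\ref{thm:nogo}).

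\begin{thm}
Neither $\dset$, nor $\dspop$, nor the model category of complete dendroidal Segal spaces can be made into a monoidal model category whose derived tensor product is the Boardman--Vogt one. Their weak enrichments over the corresponding models of $\infty$-categories cannot be replaced by strict ones inducing the same derived action.
\end{thm}

The explicit tensor product also yields model-independent results. The following is a special case of Theorem~\ref{thm:factor}.

\begin{thm}
Consider the one-coloured $\infty$-operads $P$ with $P(0)=\emptyset$ and $P(1)\simeq *$. Within this class, any two tensor factorizations of an $\infty$-operad have a common refinement. If $\pi_0P$ is finitely generated, then $P$ factors uniquely into primes, and $Q\otimes P\simeq Q'\otimes P$ implies $Q\simeq Q'$.
\end{thm}

Several ingredients come from earlier work. Segal presheaves of spaces on levelled trees are Barwick's model of $\infty$-operads, for which he also studies Boardman--Vogt pairings \cite{Bar}. Chu, Haugseng and Heuts \cite{CHH} compare this model with dendroidal Segal spaces, as $\infty$-categories, using the functor that forgets levels. The levelwise formula for the tensor product is a point-set form of the construction of Barkan and Steinebrunner \cite{BS}; in height one it is the matrix product used by Dwyer and Hess \cite{DH}. That an $\infty$-operad is determined by its envelope over finite sets is a theorem of Haugseng and Kock \cite{HK}, and a construction close to our left adjoint of $\Env$ appears in \cite[Section~4]{BLR}. In the planar case, Haderi and \"Unl\"u \cite{HU} proposed presheaves of sets on levelled trees as a model of $\infty$-operads.

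The main new step is that the envelope of an inner anodyne map is a Joyal equivalence, without any cofibrancy assumption. The model structure can then be transferred from simplicial sets, and the pushout-product axiom is inherited from Joyal's.

\bigskip
\noindent\textbf{Organization of the paper.} Section~2 lists the results that we use from the literature. Section~3 introduces levelled sets, their envelopes and their tensor product. The model structure is constructed in Section~4. In Section~5 we compare it with operads, dendroidal sets and dendroidal spaces, and we prove the impossibility theorem. Section~6 contains the application to tensor factorizations.

\section{Preliminaries}

In this section we fix notation and state the facts that will be used without proof.

\subsection{Simplicial sets and spaces}
Let $J$ be the nerve of the free-living isomorphism, and let $\Sp[n]\subset\Delta[n]$ be the spine, whose inclusion is inner anodyne. The Joyal model structure on $\sset$ is cartesian closed. A map between quasi-categories is a fibration in it if and only if it lifts against the inner horn inclusions and $\{0\}\to J$; see \cite{Joyal}.

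For a simplicial space $B=(B_{n,k})$, the index $n$ is the categorical one. We regard simplicial sets as simplicial spaces which are constant in $k$. The weak equivalences of the complete Segal space model structure will be called \emph{Rezk equivalences}.
\begin{itemize}
\item[(S1)] A map is a Rezk equivalence if it is a weak homotopy equivalence for each fixed $n$, or if it is a Joyal equivalence for each fixed $k$ \cite[Theorem~4.5]{JT}.
\item[(S2)] The inclusion of simplicial sets into simplicial spaces is a left Quillen equivalence. In particular, it preserves and reflects weak equivalences \cite[Theorem~4.11]{JT}.
\item[(S3)] The Rezk equivalences between Segal spaces are the Dwyer--Kan equivalences \cite[Theorem~7.7]{Rezk}.
\end{itemize}

\subsection{Operads and dendroidal sets}
Let $\op$ be the category of coloured symmetric operads in sets. It is closed symmetric monoidal under $\bv$. For operations $p$ of $P$ and $q$ of $Q$, we write $p\otimes q$ for the common value in $P\bv Q$ of the two sides of the interchange relation. An operad is \emph{gaunt} if all its isomorphisms are identities.

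We write $\Omega$ for the category of trees, $\Omega(T)$ for the operad generated by a tree $T$, and $\tau_d\colon\dset\rightleftarrows\op\colon N_d$ for the nerve adjunction. Objects are identified with the presheaves they represent. The spine $\Sp[T]\subset T$ is obtained by gluing the corollas of $T$ along its inner edges. We denote by $\Opi$ the $\infty$-category presented by the Cisinski--Moerdijk model structure on $\dset$.
\begin{itemize}
\item[(D1)] The cofibrations of $\dset$ are the normal monomorphisms. The fibrant objects, and the fibrations between them, are detected by lifting against the inner horn inclusions and $\eta\to J$ \cite[Section~2]{CM1}.
\item[(D2)] A saturated class of normal monomorphisms which contains the spine inclusions and has the right cancellation property contains the inner horn inclusions \cite[Proposition~2.5]{CM2}.
\item[(D3)] A map between fibrant objects is a weak equivalence if and only if it is fully faithful and essentially surjective \cite[Theorem~3.11]{CM2}. Moreover, $\Opi$ is a localization of the $\infty$-category of presheaves on $\Omega$, and is generated under colimits by $\eta$ and the corollas \cite{CM2}.
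\item[(D4)] There is a closed symmetric monoidal structure on $\Opi$, equivalent to Lurie's, with unit $\eta$, in which the tensor product of trees $T_1,\dots,T_k$ is naturally the nerve of $\Omega(T_1)\bv\cdots\bv\Omega(T_k)$ \cite[Section~5]{HiM}. We call it the \emph{Boardman--Vogt structure}.
\end{itemize}

\subsection{Model categories}
We use Quillen's path object argument in the following form; see \cite[Sections~2.5 and~2.6]{BM}.

\begin{thm}\label{thm:transfer}
Let $L\colon\mathcal M\rightleftarrows\mathcal N\colon R$ be an adjunction, with $\mathcal M$ a combinatorial model category and $\mathcal N$ locally presentable. Call a map $f$ of $\mathcal N$ a weak equivalence or a fibration if $Rf$ is one. Suppose that $\mathcal N$ has a fibrant replacement functor, and functorial path objects for fibrant objects. Then these classes form a model structure, cofibrantly generated by the images under $L$ of the generating sets of $\mathcal M$.
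\end{thm}

\begin{lem}[{\cite[Lemma~5.1]{CG}}]\label{lm:criterion}
Let $F\colon\mathcal M\to\mathcal N$ be a left adjoint between model categories which preserves cofibrations. Suppose that a set of cofibrations detects the fibrant objects of $\mathcal M$ and the fibrations between them. If $F$ sends this set to weak equivalences, then $F$ is left Quillen.
\end{lem}

A \emph{frame} on a fibrant object $X$ is a Reedy fibrant simplicial object $X_\bullet$ with $X_0=X$ whose structure maps are weak equivalences. Frames can be chosen functorially. For $A$ cofibrant, $\Hom(A,X_\bullet)$ is the derived mapping space $\Map(A,X)$; see \cite[Chapter~5]{Hovey}.

\section{Levelled sets}

In this section we introduce levelled sets and relate them to simplicial sets over the nerve of finite sets. Let $\Fin$ be the category of hereditarily finite sets and all maps between them. We choose this small version of finite sets because it is closed under subsets, unions and products. Its nerve is denoted by $\FF$.

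\subsection{Levelled trees}

\begin{defn}
A \emph{levelled forest of height $n$} is a functor $A\colon[n]\to\Fin$. It is a \emph{levelled tree} if $A_n$ is a singleton. A morphism $B\to A$ between forests of heights $m$ and $n$ consists of a map $\varphi\colon[m]\to[n]$ and a natural transformation $f\colon B\to\varphi^*A$ which is \emph{cartesian}, meaning that its naturality squares are pullbacks. We write $\LL$ for the category of levelled trees. A \emph{levelled set} is a presheaf of sets on $\LL$, and its elements are called \emph{dendrices}.
\end{defn}

For a forest $A$ of height $n$ and $a\in A_n$, the preimages of $a$ form a tree $A^a$. If $B$ is a tree of height $m$, a morphism $B\to A$ over $\varphi$ is thus an element $a\in A_{\varphi(m)}$ together with an isomorphism $B\cong(\varphi^*A)^a$.

Forgetting levels gives a functor $\omega\colon\LL\to\Omega$. The edges of $\omega A$ are the elements of $\coprod_iA_i$. For $i\geq1$, each $a\in A_i$ has a vertex above it, whose inputs are the preimages of $a$ in $A_{i-1}$.

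Up to isomorphism, there is one tree $\eta$ of height $0$, and the trees of height $1$ are the corollas $C_m$, $m\geq0$. The \emph{linear} trees, whose levels are all singletons, form a subcategory equivalent to $\Delta$. They are the only trees mapping to $\eta$, so $\lset_{/\eta}\simeq\sset$. We regard simplicial sets as levelled sets in this way, and write $i^*X$ for the restriction of a levelled set $X$ to linear trees.

\subsection{The envelope}
Let $F\colon K\to\FF$ be a map of simplicial sets, so that each $\sigma\in K_m$ determines a forest $F\sigma$ of height $m$. We define a levelled set $L(K,F)$ by
$$L(K,F)(B)=\{(\sigma,f)\mid \sigma\in K_m,\ f\colon B\to F\sigma\text{ cartesian}\}$$
for $B$ of height $m$. The functor $L$ preserves colimits, and $L(\Delta[n],A)=\coprod_{a\in A_n}A^a$. We therefore have an adjunction
\begin{equation}\label{eq:env}
L\colon\sset_{/\FF}\rightleftarrows\lset\colon\Env,\qquad (\Env X)_n=\coprod_{A\colon[n]\to\Fin}\ \prod_{a\in A_n}X(A^a).
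\end{equation}
We call $\Env X$ the \emph{envelope} of $X$. The formula shows that $\Env$ preserves filtered colimits.

For a tree $A$ of height $n$, we define its boundary, horns and spine by
$$\partial A=L(\partial\Delta[n],A),\qquad \Lambda^i[A]=L(\Lambda^i[n],A),\qquad \Sp[A]=L(\Sp[n],A).$$
If $A$ is a forest and $K\subset\Delta[n]$, then $L(K,A)=\coprod_aL(K,A^a)$. Hence $L$ sends boundary and horn inclusions over $\FF$ to sums of the corresponding inclusions for trees.

\begin{defn}
A \emph{levelled quasi-operad} is a levelled set with fillers for the \emph{inner} horns $\Lambda^i[A]\to A$, where $0<i<n$. A map is \emph{inner anodyne} if it lies in the saturated class generated by these inclusions.
\end{defn}

\subsection{Normal monomorphisms}
A monomorphism $X\to Y$ is \emph{normal} if $\Aut(A)$ acts freely on $Y(A)\setminus X(A)$ for every tree $A$. An object $Y$ is normal if $\emptyset\to Y$ is. Representables are normal, and so is every object which maps to a normal one.

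A morphism of $\LL$ is a \emph{degeneracy} if it lies over a surjection, and a \emph{face} if it lies over an injection. Every morphism is a degeneracy followed by a face. A dendrex is \emph{degenerate} if it is a restriction along a non-invertible degeneracy.

\begin{lem}\label{lm:EZ}
\hfill
\begin{itemize}
\item[{\rm (i)}] Every dendrex is of the form $u^*y$, with $u$ a degeneracy and $y$ non-degenerate. The pair $(u,y)$ is unique up to unique isomorphism.
\item[{\rm (ii)}] The normal monomorphisms form the saturated class generated by the maps $\partial A\to A$.
\item[{\rm (iii)}] Let $X\subset Y$ with $Y$ normal, and let $y\colon A\to Y$ send an inner horn $\Lambda^i[A]$ into $X$. If $y$ and its face $d_iy$ are non-degenerate and not in $X$, then $X\cup_{\Lambda^i[A]}A\to Y$ is a monomorphism.
\end{itemize}
\end{lem}

\begin{proof}
A degeneracy $u\colon B\to A$ over $s$ is an isomorphism $B\cong s^*A$. It has a section over each section of $s$, and it is determined by $s$ and any one of these sections.

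Existence in (i) follows by induction on the height. Suppose that $u^*y=u'^*y'$, with $u,u'$ over $s,s'$, and let $v$ be a section of $u$. Then $y=(u'v)^*y'$, so $u'v$ is a face. By symmetry $y$ and $y'$ have the same height, so $w=u'v$ is an isomorphism. Thus every section of $s$ is a section of $s'$, which forces $s=s'$. Now $w^{-1}u'$ and $u$ share the section $v$, so $u'=wu$. The isomorphism $w$ is unique because $u$ is an epimorphism.

For (ii), the normal monomorphisms form a saturated class containing the boundary inclusions. Conversely, let $X\to Y$ be normal. Let $Y^{(n)}$ be generated by $X$ and the dendrices of height at most $n$. The dendrices of $A$ outside $\partial A$ are the degeneracies with target $A$. By (i) and freeness, $Y^{(n)}$ is therefore obtained from $Y^{(n-1)}$ by attaching one cell $\partial A\to A$ for each isomorphism class of non-degenerate dendrices of height $n$ outside $X$.

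For (iii), the dendrices of $A$ outside $\Lambda^i[A]$ are the degeneracies of the identity and of the face $d_i$. By (i) and freeness they map injectively to $Y\setminus X$.
\end{proof}

\subsection{Tensor product of levelled sets}
Let $\LL_n$ be the groupoid of levelled trees of height $n$. It is symmetric monoidal under the levelwise product. For $C\in\LL_n$ we define
$$(X\otimes Y)(C)=\int^{A,B\in\LL_n}\LL_n(C,A\times B)\times X(A)\times Y(B).$$
Let $(\theta,x,y)$ represent an element of this set, and let $(\varphi,f)\colon C'\to C$ be a morphism. If $\theta f$ sends the root of $C'$ to $(a,b)$, then it induces an isomorphism $\theta'\colon C'\cong(\varphi^*A)^a\times(\varphi^*B)^b$. The restriction of $(\theta,x,y)$ is defined to be $(\theta',x',y')$, where $x'$ and $y'$ are the restrictions of $x$ and $y$ to these two trees. This makes $X\otimes Y$ a levelled set.

\begin{prop}\label{pr:tensor}
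The product $\otimes$ is part of a closed symmetric monoidal structure on $\lset$ with unit $\eta$. There is a natural isomorphism
\begin{equation}\label{eq:Lmonoidal}
L(K,F)\otimes L(K',F')\cong L(K\times K',F\times F'),
\end{equation}
where $F\times F'$ sends $(\sigma,\sigma')$ to the forest $F\sigma\times F'\sigma'$. In particular, $\otimes$ restricts to the cartesian product on simplicial sets.
\end{prop}

\begin{proof}
In height $n$, the product is Day convolution on $\LL_n$, whose unit is the restriction of $\eta$. The associativity isomorphisms commute with restriction, because both bracketings consist of the classes of tuples $(\theta,x,y,z)$ with $\theta\colon C\cong A\times B\times D$, restricted by the rule above. The same holds for the unit and symmetry isomorphisms. The coherence axioms and the preservation of colimits in each variable can be checked in each height. The latter gives internal homs.

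In height $n$, the presheaf $L(K,F)$ is the sum of the presheaves on $\LL_n$ represented by the trees $(F\sigma)^a$, for $\sigma\in K_n$ and $a\in(F\sigma)_n$. Day convolution multiplies representables, and
$$(F\sigma)^a\times(F'\sigma')^{a'}=(F\sigma\times F'\sigma')^{(a,a')}.$$
This gives \eqref{eq:Lmonoidal} in each height, compatibly with restriction.
\end{proof}

\begin{ex}
The square $\Delta[1]\times\Delta[1]$ is the union of two triangles along the diagonal. Hence
\begin{equation}\label{eq:corollas}
C_m\otimes C_n=A\cup_{C_{mn}}B,\qquad A=(m\times n\to m\to *),\quad B=(m\times n\to n\to *),
\end{equation}
and both maps out of $C_{mn}$ are normal monomorphisms. This is the interchange relation. The formula also holds when $m$ or $n$ is zero.
\end{ex}

\section{Constructing the model structure}

We now prove the first part of Theorem~\ref{thm:main}. If $X$ is a levelled quasi-operad, then $\Env X\to\FF$ is an inner fibration by adjunction, so $\Env X$ is a quasi-category. Its objects are the finite families of colours of $X$. The \emph{space of operations} $X(x_1,\dots,x_m;y)$ is its mapping space from $(x_1,\dots,x_m)$ to $(y)$.

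A map $f$ of levelled quasi-operads is a \emph{Dwyer--Kan equivalence} if it induces weak equivalences on these spaces and $i^*f$ is essentially surjective. It is an \emph{isofibration} if it lifts against the inner horn inclusions and $\eta\to J$.

\begin{thm}\label{thm:existence}
There is a left proper, cofibrantly generated, symmetric monoidal model structure on $(\lset,\otimes)$ such that:
\begin{itemize}
\item[{\rm (i)}] The cofibrations are the normal monomorphisms.
\item[{\rm (ii)}] The fibrant objects are the levelled quasi-operads.
\item[{\rm (iii)}] The weak equivalences and fibrations are the maps whose envelopes are Joyal equivalences and Joyal fibrations. Between fibrant objects, they are the Dwyer--Kan equivalences and the isofibrations.
\item[{\rm (iv)}] The induced model structure on $\lset_{/\eta}\simeq\sset$ is the Joyal model structure.
\end{itemize}
\end{thm}

We will apply Theorem~\ref{thm:transfer} to the adjunction \eqref{eq:env}. For this we must understand the effect of $\Env$ on the attachment of a cell.

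\subsection{Envelopes of cell attachments}
The argument is modelled on the filtration of free extensions of commutative monoids by symmetric powers; see for instance \cite{White}.

Fix a tree $A$ of height $n$, and let $K\subset\Delta[n]$ be the boundary or an inner horn. In both cases, every simplex of $\Delta[n]$ outside $K$ has last vertex $n$. Given a map $L(K,A)\to X$, with $X$ arbitrary, let
$$X'=X\cup_{L(K,A)}A.$$
A $k$-simplex of $\Env X'$ is a forest $F$ together with dendrices $x_c\in X'(F^c)$ for $c\in F_k$. We call $c$ \emph{new} if $x_c$ is not in $X$. In that case $x_c$ amounts to a $k$-simplex $\varphi_c$ of $\Delta[n]$ outside $K$ and an isomorphism $F^c\cong\varphi_c^*A$.

Let $E_r$ consist of the simplices with at most $r$ new components. This is a simplicial subset. Indeed, restrict a simplex along $\theta\colon[l]\to[k]$. A new component of the restriction lies over a new $c$ for which $\varphi_c\theta$ is outside $K$. Then $\varphi_c\theta(l)=n$, so there is only one component over $c$. We obtain an exhaustive filtration
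$$\Env X=E_0\subset E_1\subset\cdots\subset\Env X'.$$

For $r\geq1$, let $P_r$ be the simplicial set whose $k$-simplices consist of:
\begin{itemize}
\item a $k$-simplex of $\Env X$, with underlying forest $G$;
\item $k$-simplices $\varphi_1,\dots,\varphi_r$ of $\Delta[n]$;
\item a forest $F$ containing $G$ as a subfunctor, and natural transformations $\gamma_j\colon\varphi_j^*A\to F$, such that $G\amalg\varphi_1^*A\amalg\cdots\amalg\varphi_r^*A\to F$ is an isomorphism.
\end{itemize}
Let $Q_r\subset P_r$ be the simplicial subset where some $\varphi_j$ lies in $K$. The group $\Sigma_r$ acts on both by permuting the pairs $(\varphi_j,\gamma_j)$.

\begin{lem}\label{lm:filtration}
The projection $P_r\to\Env X\times\Delta[n]^r$ is a trivial fibration. The group $\Sigma_r$ acts freely on $P_r\setminus Q_r$, and
$$E_r=E_{r-1}\cup_{Q_r/\Sigma_r}P_r/\Sigma_r.$$
\end{lem}

\begin{proof}
To lift a $k$-simplex along the projection is to choose, for each $0\leq t\leq k$, a set $F_t\supset G_t$ in $\Fin$ and a bijection $\coprod_jA_{\varphi_j(t)}\cong F_t\setminus G_t$. The structure maps of $F$ are then determined. Thus every vertex lifts, and a simplex lifts uniquely once lifts of its vertices are given. This proves the first claim.

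A simplex of $P_r$ gives a map
$$L(\Delta[k],F)\cong L(\Delta[k],G)\amalg\coprod_jL(\Delta[k],\varphi_j^*A)\longrightarrow X',$$
that is, a simplex of $\Env X'$. The $j$-th summand contributes one new component if $\varphi_j$ is outside $K$, and none otherwise. So we get a $\Sigma_r$-invariant map $P_r\to E_r$ for which the preimage of $E_{r-1}$ is $Q_r$. A preimage of a simplex with exactly $r$ new components is the same as an ordering of these components, since $G$ must be the union of the remaining ones. This proves the other two claims.
\end{proof}

We use the projective model structure on $\Sigma_r$-objects in the Joyal model category. Its cofibrations are the monomorphisms with free action on the complement, and taking orbits is a left Quillen functor.

\begin{prop}\label{pr:anodyne}
The envelope of an inner anodyne map is a Joyal equivalence.
\end{prop}

\begin{proof}
Since $\Env$ preserves filtered colimits and retracts, it suffices to treat the map $X\to X'$ above, with $K$ an inner horn. The inclusion $Q_r\to P_r$ is a pullback, along a trivial fibration, of the product of $\Env X$ with the $r$-fold pushout-product of $K\to\Delta[n]$. It is therefore a Joyal equivalence. By Lemma~\ref{lm:filtration} it is a projective trivial cofibration, so $Q_r/\Sigma_r\to P_r/\Sigma_r$ is a trivial cofibration. Hence so is each $E_{r-1}\to E_r$, and so is $\Env X\to\Env X'$.
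\end{proof}

\begin{prop}\label{pr:proper}
The maps whose envelopes are Joyal equivalences are stable under pushout along normal monomorphisms.
\end{prop}

\begin{proof}
Let $X\to Y$ be such a map. By Lemma~\ref{lm:EZ}(ii) and passage to filtered colimits and retracts, it suffices to push out along $X\to X'$ with $K=\partial\Delta[n]$. We write $P_r^X$, $P_r^Y$ and so on for the objects above. By Lemma~\ref{lm:filtration}, the maps $P_r^X\to P_r^Y$ and $Q_r^X\to Q_r^Y$ are Joyal equivalences. Hence
$$Q_r^Y\cup_{Q_r^X}P_r^X\longrightarrow P_r^Y$$
is a weak equivalence between projectively cofibrant objects under $Q_r^Y$. Taking orbits and pushing out to $E_{r-1}^Y$ gives a Joyal equivalence $E_{r-1}^Y\cup_{E_{r-1}^X}E_r^X\to E_r^Y$. By induction and left properness of $\sset$, each $E_r^X\to E_r^Y$ is a Joyal equivalence. So is their union.
\end{proof}

\subsection{The transfer}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
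Every functor from the free-living isomorphism to $\Fin$ is isomorphic to a constant one. So $L$ sends $\{0\}\to J$, taken over $\FF$ in any way, to a sum of copies of $\eta\to J$. By adjunction, a map of levelled quasi-operads is therefore an isofibration if and only if its envelope is a Joyal fibration. The envelope of the terminal object is $\FF$, and $\eta\to J$ has a retraction. It follows that $\Env X\to\FF$ is a Joyal fibration if and only if $X$ is a levelled quasi-operad.

The small object argument for inner horns now gives a fibrant replacement functor, by Proposition~\ref{pr:anodyne}. For path objects, let $X^J$ be the internal hom. By \eqref{eq:Lmonoidal} and adjunction,
$$\Env(X^J)\cong(\Env X)^J\times_{\FF^J}\FF.$$
For $X$ fibrant, $\Env$ thus sends $X\to X^J\to X\times X$ to the standard path object in $\sset_{/\FF}$. Theorem~\ref{thm:transfer} provides the model structure, and we have already proved (ii). The generating cofibrations are sums of boundary inclusions, so (i) follows from Lemma~\ref{lm:EZ}. Left properness is Proposition~\ref{pr:proper}.

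It suffices to check the pushout-product axiom on generators. These have the form $Lu$ and $Lv$, with $u$ and $v$ monomorphisms over $\FF$. By \eqref{eq:Lmonoidal}, their pushout-product is $L(u\mathbin{\square}v)$, where $u\mathbin{\square}v$ is the cartesian pushout-product. The map $u\mathbin{\square}v$ is a monomorphism, and it is a Joyal equivalence if $u$ or $v$ is. Since $L$ is left Quillen, the axiom follows. The unit $\eta$ is cofibrant.

To complete (iii), let $X$ be fibrant. Compute mapping spaces in $\Env X$ using simplices whose face $d_0$ is totally degenerate. Then \eqref{eq:env} gives an isomorphism
\begin{equation}\label{eq:homs}
\Map_{\Env X}\bigl((x_s)_{s\in S},(y_t)_{t\in T}\bigr)\cong\coprod_{\alpha\colon S\to T}\ \prod_{t\in T}X\bigl((x_s)_{s\in\alpha^{-1}(t)};y_t\bigr).
\end{equation}
By the first paragraph, an equivalence in $\Env X$ is a bijection together with a family of equivalences in $i^*X$. Hence a map $f$ between fibrant objects is a Dwyer--Kan equivalence if and only if $\Env f$ is fully faithful and essentially surjective.

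Finally, an inner horn of $A$ contains its spine, so it maps to $\eta$ only if $A$ is linear. Thus the fibrant objects of $\lset_{/\eta}$ are the quasi-categories, and its cofibrations are the monomorphisms. These two classes determine the model structure, which proves (iv).
\end{proof}

\begin{rem}
Let $X$ be a levelled quasi-operad. By \eqref{eq:homs}, composition in the homotopy category of $\Env X$ makes the sets $\pi_0X(x_1,\dots,x_m;y)$ into an operad. We call it the \emph{homotopy operad} $\ho X$.
\end{rem}

\section{Comparison with other model structures}

We now identify the homotopy theory and the tensor product presented by $\lset$. All comparisons use the restriction functor $\omega^*\colon\dset\to\lset$. It has both adjoints, and its right adjoint is given by $(\omega_*Y)(T)=\Hom(\omega^*T,Y)$.

\subsection{Operads}
The \emph{levelled nerve} of an operad $P$ is $NP=\omega^*N_dP$. We denote its left adjoint by $\tau$, so that $\tau A=\Omega(\omega A)$.

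\begin{prop}\label{pr:nerve}
The functor $N\colon\op\to\lset$ is fully faithful, and it is right Quillen for the folk model structure. Its left adjoint is strong symmetric monoidal:
$$\tau(X\otimes Y)\cong\tau X\bv\tau Y.$$
\end{prop}

\begin{proof}
A map $NP\to NQ$ is determined by its effect on colours and operations. Naturality in trees of height at most two says that this assignment is a map of operads. So $N$ is fully faithful. The simplicial set $\Env NP$ is the nerve of a category, namely the symmetric monoidal envelope of $P$. Hence $NP$ has unique fillers for inner horns, and $N$ is right Quillen by Theorem~\ref{thm:existence}(iii).

Given $x\in NP(A)$ and $y\in NQ(B)$ of the same height, label the edge $(a,b)$ of $A\times B$ by the colours of $a$ and $b$. Label the vertex above it by $p\otimes q$, where $p$ and $q$ label the vertices above $a$ and $b$. The interchange relation gives
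$$\bigl(p\circ(p_i)_i\bigr)\otimes\bigl(q\circ(q_j)_j\bigr)=(p\otimes q)\circ(p_i\otimes q_j)_{i,j},$$
so this labelling commutes with restriction. We obtain a natural map
\begin{equation}\label{eq:chi}
\chi\colon NP\otimes NQ\longrightarrow N(P\bv Q),
\end{equation}
which is associative, symmetric and unital. It induces a map $\tau(X\otimes Y)\to\tau X\bv\tau Y$.

Both sides preserve colimits in each variable, so it suffices to show that this map is invertible for trees. Since $\tau$ inverts inner anodyne maps, \eqref{eq:Lmonoidal} allows us to replace both trees by their spines, and hence by corollas or $\eta$. The case of $\eta$ is immediate. For corollas, applying $\tau$ to \eqref{eq:corollas} gives the defining presentation of $\Omega(C_m)\bv\Omega(C_n)$.
\end{proof}

\begin{rem}\label{rm:gaunt}
If $Q$ is gaunt, the diagonal of $NQ$ is an isofibration. The constant simplicial object on $NQ$ is then a frame. So for $X$ cofibrant, $\Map(X,NQ)$ is the discrete set $\op(\tau X,Q)$. The same argument applies to $N_dQ$ in $\dset$, in $\dspop$ and in complete dendroidal Segal spaces.
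\end{rem}

\subsection{Dendroidal sets}
The maps $\Aut(A)\to\Aut(\omega A)$ are injective, so $\omega^*$ preserves normal monomorphisms.

Let $T$ be a tree in $\Omega$. Up to the order of its inputs, an operation of $\Omega(T)$ with output $e$ is a subtree with root $e$, which we identify with its set of vertices. Up to unique isomorphism, a dendrex of $\omega^*T$ of height $n$ is therefore an edge $e$ together with a chain of subtrees with root $e$,
$$\emptyset=U_0\subset U_1\subset\cdots\subset U_n.$$
Its level $n-j$ is the set of leaves of $U_j$. It is non-degenerate if and only if all the inclusions are strict. For $i<n$, the face $d_i$ omits $U_{n-i}$. The faces which omit level $n$ of a non-degenerate dendrex have their root strictly above $e$. For $T=C_m$, this description shows that the canonical map $C_m\to\omega^*\omega C_m$ is an isomorphism. Likewise, $\omega^*$ is the identity on simplicial sets.

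\begin{lem}\label{lm:spine}
For every tree $T$ in $\Omega$, the map $\omega^*\Sp[T]\to\omega^*T$ is inner anodyne. For every levelled tree $A$, the canonical map $A\to\omega^*\omega A$ is a weak equivalence.
\end{lem}

\begin{proof}
A chain lies in $\omega^*\Sp[T]$ if and only if $U_n$ has at most one vertex. Call a strict chain \emph{special} if $n\geq2$ and $U_1$ consists of the vertex immediately above $e$. A strict chain outside the spine is either special or has $|U_1|\geq2$. In the second case it is obtained from a unique special chain by omitting the one-vertex term. For a special chain of length $n$, this is the inner face $d_{n-1}$.

Order the special chains so that those with root strictly above $e$ precede those with root $e$, and so that lengths do not decrease for a fixed root. We adjoin them in this order. Consider a special chain with root $e$ and length $n$. Its faces $d_i$ with $i<n-1$ are shorter special chains with root $e$, or lie in the spine. Its faces omitting level $n$ have a higher root. All of these are already present. By induction, each earlier step has added just two non-degenerate chains, a special one and its distinguished inner face. So neither the present chain nor its face $d_{n-1}$ is present. By Lemma~\ref{lm:EZ}(iii), this step is a pushout of an inner horn inclusion. This proves the first claim.

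The second claim is clear for $A=\eta$. Otherwise, $\Sp[A]$ and $\omega^*\Sp[\omega A]$ are both obtained by gluing the corollas of $A$ along its inner edges, so they are isomorphic. Their inclusions into $A$ and $\omega^*\omega A$ are inner anodyne, and we conclude by 2-out-of-3.
\end{proof}

\begin{thm}\label{thm:quillen}
The adjunction $\omega^*\colon\dset\rightleftarrows\lset\colon\omega_*$ is a Quillen equivalence.
\end{thm}

\begin{proof}
The normal monomorphisms which $\omega^*$ sends to trivial cofibrations form a saturated class with the right cancellation property. By Lemma~\ref{lm:spine} and (D2), it contains the inner horn inclusions. It also contains $\eta\to J$. So $\omega^*$ is left Quillen by (D1) and Lemma~\ref{lm:criterion}. By the triangle identities, it remains to show that the derived counit is invertible and that the left derived functor is conservative.

Let $X$ be a normal fibrant dendroidal set with frame $X_\bullet$, and consider the simplicial space $B(X)=\Env(\omega^*X_\bullet)$. Each $X_k$ maps to $X$, and hence is normal. So the maps $\omega^*X\to\omega^*X_k$ are weak equivalences. By (S1), we get a Rezk equivalence
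\begin{equation}\label{eq:B}
\Env\omega^*X\longrightarrow B(X),\qquad B(X)_n=\coprod_{A\colon[n]\to\Fin}\ \prod_{a\in A_n}\Map(\omega A^a,X).
\end{equation}

\emph{The counit.} Let $Y$ be a normal levelled quasi-operad, and put $X=\omega_*Y$. Then $X$ is normal. Indeed, a non-trivial automorphism of a tree fixes some vertex and permutes its inputs non-trivially, while $\Sigma_m$ acts freely on $X(C_m)=Y(C_m)$. So the derived counit is the counit $\omega^*X\to Y$ itself.

Choose a frame $Y_\bullet$, and take $X_\bullet=\omega_*Y_\bullet$. At a levelled tree $A$, the counit $\omega^*X_\bullet\to Y_\bullet$ is the map
$$\Map(\omega^*\omega A,Y)\longrightarrow\Map(A,Y),$$
which is a weak homotopy equivalence by Lemma~\ref{lm:spine}. By (S1), both $B(X)\to\Env Y_\bullet$ and $\Env Y\to\Env Y_\bullet$ are Rezk equivalences. Together with \eqref{eq:B} and (S2), this shows that $\Env\omega^*X\to\Env Y$ is a Joyal equivalence.

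\emph{Conservativity.} The Segal maps of $B(X)$ are sums of products of the trivial fibrations $\Map(\omega A,X)\to\Map(\Sp[\omega A],X)$. Moreover, $B(X)_1\to B(X)_0\times B(X)_0$ is a Kan fibration between Kan complexes. A Reedy fibrant replacement of $B(X)$ is therefore a Segal space. Its mapping space from $(x_1,\dots,x_m)$ to $(y)$ is the fibre of $\Map(C_m,X)\to\Map(\eta,X)^{m+1}$, which is the space of operations of $X$.

Let $f\colon X\to X'$ be a map of normal fibrant dendroidal sets such that $\omega^*f$ is a weak equivalence. By \eqref{eq:B} and (S3), $B(f)$ is a Dwyer--Kan equivalence. So $f$ is fully faithful, and every colour $y$ of $X'$ is equivalent in $B(X')$ to some family $(fx_1,\dots,fx_m)$. This equivalence lies over a bijection of finite sets. Hence $m=1$, and it is an invertible unary operation of $X'$. Thus $f$ is essentially surjective, and it is a weak equivalence by (D3).
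\end{proof}

In particular, operadic weak equivalences can be recognized without fibrant replacement.

\begin{cor}
A map $f$ between normal dendroidal sets is a weak equivalence if and only if the map of simplicial sets $\Env\omega^*f$ is a Joyal equivalence. \qed
\end{cor}

\subsection{The Boardman--Vogt tensor product}
By Theorems~\ref{thm:existence} and~\ref{thm:quillen} and \cite[Example~4.1.7.6]{HA}, the tensor product of levelled sets induces a closed symmetric monoidal structure $\otimes$ on $\Opi$. We write $\otimes'$ for the Boardman--Vogt structure of (D4).

\begin{thm}\label{thm:bv}
The identity of $\Opi$ extends to an equivalence of symmetric monoidal $\infty$-categories $(\Opi,\otimes)\simeq(\Opi,\otimes')$.
\end{thm}

\begin{proof}
\emph{The bifunctors.} For trees $S$ and $T$, the map \eqref{eq:chi} gives a natural map
$$\chi\colon\omega^*S\otimes\omega^*T\longrightarrow\omega^*N_d\bigl(\Omega(S)\bv\Omega(T)\bigr).$$
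Both bifunctors preserve colimits in each variable. By (D3), $\chi$ therefore extends to a natural transformation from $\otimes$ to $\otimes'$, and it suffices to show that it is invertible on $\eta$ and on corollas. The case of $\eta$ is immediate. With $A$ and $B$ as in \eqref{eq:corollas}, we have
$$N_d\bigl(\Omega(C_m)\bv\Omega(C_n)\bigr)=\omega A\cup_{C_{mn}}\omega B.$$
For $m,n\geq1$ this is the decomposition into the two shuffles. If $m=0$, then $\omega A=C_0$ and both sides are $\omega B$, and symmetrically if $n=0$. The map $\chi$ is induced by the weak equivalences $A\to\omega^*\omega A$ and $B\to\omega^*\omega B$ of Lemma~\ref{lm:spine}. Both pushouts are along cofibrations between cofibrant objects, so $\chi$ is a weak equivalence.

\emph{The coherence data.} Let $\mathcal T\subset\Opi$ be the full subcategory of tensor products of trees. It contains $\eta$ and is closed under both products. By (D4), its objects are the nerves of the operads $\Omega(T_1)\bv\cdots\bv\Omega(T_k)$. These operads are gaunt, and their nerves are normal because the inputs of an operation are distinct colours. So $\mathcal T$ is an ordinary category, by Remark~\ref{rm:gaunt}.

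We claim that the $k$-fold tensor product $\mathcal T^k\to\mathcal T$ has no natural automorphism other than the identity. By Proposition~\ref{pr:nerve} and Remark~\ref{rm:gaunt}, a map in $\mathcal T$ out of $P_1\otimes\cdots\otimes P_k$ is determined by its restrictions to the objects
$$\eta\otimes\cdots\otimes T\otimes\cdots\otimes\eta\cong T,$$
where $T$ is a tree mapping to one factor and the copies of $\eta$ are colours of the others. On such an object, a natural automorphism fixes every edge, by naturality in the maps $\eta\to T$. Hence it is the identity, which proves the claim.

It follows that the associativity, symmetry and unit constraints on $\mathcal T$ are determined by the bifunctor. The two symmetric monoidal structures therefore agree on $\mathcal T$. Since $\mathcal T$ contains $\Omega$, it is dense, so the colimit extension $\mathcal P(\mathcal T)\to\Opi$ from presheaves of spaces is a localization. For each of the two structures, this functor is symmetric monoidal with respect to Day convolution \cite[Corollary~4.8.1.12]{HA}. A localization has at most one symmetric monoidal structure with this property \cite[Propositions~2.2.1.9 and~4.1.7.4]{HA}.
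\end{proof}

\subsection{Dendroidal Segal spaces}
We next give a symmetric monoidal version of $\dspop$. Recall that $\sspcat$ is cartesian closed, that its fibrant objects are the Segal spaces, and that the fibrations between them are the Reedy fibrations which lift against $\{0\}\to J$ \cite{MN}. Both $\sspcat$ and $\dspop$ have the same weak equivalences as the corresponding complete Segal model structures, and the identity functors to the latter are left Quillen equivalences; see \cite{MN} and \cite[Section~5.2]{CG}.

We extend $\otimes$, $L$, $\Env$ and $\omega^*$ degreewise to simplicial objects. For a map $u$ of levelled sets and a map $v$ of simplicial sets, let $u\boxdot v$ be their pushout-product with $v$ placed in the new simplicial direction. A \emph{levelled Segal space} is an object of $\lsp$ with the extension property for the maps
\begin{equation}\label{eq:segalgen}
(\partial A\to A)\boxdot(\Lambda^j[m]\to\Delta[m])\qquad\text{and}\qquad(\Sp[A]\to A)\boxdot(\partial\Delta[m]\to\Delta[m]).
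\end{equation}
These express Reedy fibrancy and the Segal condition, respectively.

\begin{thm}\label{thm:segal}
There is a cofibrantly generated, symmetric monoidal model structure on $\lsp$ in which a map is a weak equivalence or a fibration if and only if its envelope is one in $\sspcat$. Its fibrant objects are the levelled Segal spaces. It is an $\sspcat$-enriched model category, and $\omega^*\colon\dspop\to\lsp$ is a left Quillen equivalence.
\end{thm}

\begin{proof}
By adjunction, $X$ is a levelled Segal space if and only if $\Env X$ is a Segal space. In that case $\Env X\to\FF$ is a Reedy fibration, and it lifts against $\{0\}\to J$ as before. So it is a fibration in $\sspcat$.

A pushout of a map of the first kind in \eqref{eq:segalgen} is a weak homotopy equivalence at each tree. A pushout of a map of the second kind is inner anodyne in each simplicial degree. By \eqref{eq:env}, Proposition~\ref{pr:anodyne} and (S1), both have envelopes which are Rezk equivalences. The small object argument thus gives a fibrant replacement functor. Path objects and the pushout-product axiom are obtained as in Theorem~\ref{thm:existence}, using \eqref{eq:Lmonoidal} and the cartesian closedness of $\sspcat$. The inclusion $\sspcat\to\lsp$ is left Quillen and strong monoidal, which gives the enrichment.

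Applying $L$ to the generating cofibrations of $\sspcat$ shows that the cofibrations are generated by three families:
\begin{itemize}
\item the maps $(\partial A\to A)\boxdot(\partial\Delta[m]\to\Delta[m])$, with $A$ of positive height;
\item the maps $(\emptyset\to\eta)\boxdot(\Lambda^j[m]\to\Delta[m])$;
\item the map $\emptyset\to\eta$.
\end{itemize}
The generators of $\dspop$ have the same form \cite[Section~4.1]{CG}. For $T\neq\eta$, the normal monomorphism $\omega^*\partial T\to\omega^*T$ is bijective on colours, so it is built from cells of positive height. Hence $\omega^*$ preserves cofibrations. The fibrant objects of $\dspop$, and the fibrations between them, are detected by $\eta\to J$ and the dendroidal analogues of \eqref{eq:segalgen} \cite[Section~4.2]{CG}. By Lemma~\ref{lm:spine} and the previous paragraph, $\omega^*$ sends these to weak equivalences. So it is left Quillen by Lemma~\ref{lm:criterion}.

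The inclusions of discrete objects $\sset\to\sspcat$ and $\dset\to\dspop$ are left Quillen. They are Quillen equivalences by 2-out-of-3, using (S2) and its dendroidal analogue \cite{CM2}. The inclusion $\lset\to\lsp$ preserves cofibrations, and it preserves and reflects weak equivalences by (S2). The envelope of its counit at a fibrant object $X$ is the counit of $\sset\to\sspcat$ at $\Env X$, which is a weak equivalence. So $\lset\to\lsp$ is a Quillen equivalence as well. Since $\omega^*$ commutes with these inclusions, the last claim follows from Theorem~\ref{thm:quillen}.
\end{proof}

\subsection{The obstruction for dendroidal objects}
Let $(\mathcal S,\mathcal D)$ be one of the following pairs of model categories: simplicial and dendroidal sets; $\sspcat$ and $\dspop$; or complete Segal spaces and complete dendroidal Segal spaces. In each case $\mathcal S=\mathcal D_{/\eta}$. We write $\otimes_d$ for the Moerdijk--Weiss tensor product.

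\begin{thm}\label{thm:nogo}
Let $\odot\colon\mathcal S\times\mathcal D\to\mathcal D$ be a left Quillen bifunctor. Suppose that, for cofibrant $K$ and $X$, the objects $K\odot X$ and $K\otimes_dX$ are naturally isomorphic in the homotopy category. Then, even on cofibrant objects, there is no natural isomorphism of either of the forms
$$(K\times M)\odot X\cong K\odot(M\odot X),\qquad (K\odot M)\odot X\cong K\odot(M\odot X).$$
\end{thm}

\begin{proof}
Gaunt operads form a reflective subcategory of $\op$, and an internal hom with gaunt target is gaunt. So they inherit a tensor product, which agrees with $\bv$ on all the specific operads below. Let $\bar\tau$ be the left adjoint of the nerve from gaunt operads to $\mathcal D$. By Remark~\ref{rm:gaunt} and the hypothesis, there are natural isomorphisms
\begin{equation}\label{eq:taubar}
\bar\tau(K\odot X)\cong\bar\tau(K\otimes_dX)\cong\bar\tau K\otimes\bar\tau X
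\end{equation}
on cofibrant objects. In particular $K\odot M$ maps to $\eta$, so it does lie in $\mathcal S$. By a dendrex of $Z\in\mathcal D$ we mean a map from a tree to $Z$. Its edges will be coloured by their images in $\bar\tau Z$.

Let $I$ be the nerve of $[1]$, and let $C=C_2$ have leaves $a,b$ and root $r$. The operad $P=\bar\tau(I\odot C)=[1]\bv\Omega(C)$ is generated by unary operations $u_a,u_b,u_r$ and binary operations $p_0,p_1$, with the single relation
$$u_r\circ p_0=p_1\circ(u_a,u_b).$$
Call a binary corolla \emph{mixed} if its inputs are coloured $(0,a),(1,b)$ or $(1,a),(0,b)$.

\emph{Step 1: $I\odot C$ contains mixed corollas of both kinds.} The automorphism of $C$ exchanges the two kinds, so suppose that it contains none. Then $I\odot C\to N_dP$ lands in the subobject $W$ of dendrices with no mixed face. The only composite of two non-identity operations occurring in $W$ is $u_r\circ p_0$. Let $R$ be the free operad on the five generators, which is gaunt. Lifting that composite to $u_r\circ p_0\in R$, and the generators to themselves, defines a lift of $W\to N_dP$ to $N_dR$. Applying $\bar\tau$ gives a section of $R\to P$. This is impossible, since each generator has a unique preimage and the relation fails in $R$.

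\emph{Step 2: a corolla in $I\odot(I\odot C)$.} Choose $x\colon C\to I\odot C$ sending $a,b$ to the colours $(0,a),(1,b)$, and $x'\colon C\to I\odot C$ sending them to $(1,a),(0,b)$. By naturality of \eqref{eq:taubar}, the corolla $(I\odot x)\circ x'$ of $I\odot(I\odot C)$ has inputs coloured $(1,0,a)$ and $(0,1,b)$.

\emph{Step 3: there is no such corolla in $K\odot C$, for $K=I\times I$ or $K=I\odot I$.} In both cases $\bar\tau K=[1]\times[1]$. The object $K$ is a colimit of representables $K'$ of $\mathcal S$. These are cofibrant, and each $\bar\tau K'$ is a linear order. Every dendrex of $K\odot C$ comes from some $K'\odot C$, so the first two coordinates of its colours lie in a chain of $[1]\times[1]$. But $(1,0)$ and $(0,1)$ are incomparable.

A natural isomorphism $K\odot C\cong I\odot(I\odot C)$ would preserve colours, by naturality in the vertices of the two copies of $I$ and the edges of $C$. This contradicts Steps 2 and~3.
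\end{proof}

\begin{rem}
The proof uses no constants, so the obstruction is independent of the failure of the pushout-product axiom. A mixed corolla arises by composing at only one input of a vertex. The levelled set $\Delta[1]\otimes C_2$ contains none, because faces in $\LL$ compose whole levels.
\end{rem}

\section{An application to tensor factorizations}

We now use the explicit tensor product to locate the factors inside a tensor product of $\infty$-operads. The resulting theorem is an operadic relative of Hashimoto's refinement theorem for connected posets \cite{Has}.

\begin{defn}
An $\infty$-operad is \emph{sharp} if it has no constants, the core of its underlying $\infty$-category is contractible, and every unary operation with a one-sided homotopy inverse is an equivalence. A sharp $\infty$-operad is \emph{prime} if it is non-trivial and is not a tensor product of two non-trivial sharp $\infty$-operads. Here trivial means equivalent to $\eta$.
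\end{defn}

For example, every one-coloured $\infty$-operad $P$ with $P(0)=\emptyset$ and $P(1)\simeq*$ is sharp. Passing to the full subobject on one colour, we represent a sharp $\infty$-operad by a normal levelled quasi-operad with a single colour.

A \emph{facial suboperad} of a one-coloured operad is a suboperad $G$ such that $p\circ_iq\in G$ implies $p,q\in G$. Preimages and intersections of facial suboperads are facial. Let $X$ be a levelled quasi-operad with one colour. Sending each corolla to its homotopy class defines a map $X\to N\ho X$. For $G\subset\ho X$ facial, and for $Y$ any levelled set over $X$, we put
$$Y_G=Y\times_{N\ho X}NG.$$
Then $X_G$ is a levelled quasi-operad, whose spaces of operations are the components lying in $G$. We also call it a facial suboperad of $X$. If $X$ has no constants, it is sharp if and only if $\{\id\}$ is facial and $X_{\{\id\}}\simeq\eta$.

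\begin{prop}\label{pr:faces}
Let $X_1,\dots,X_k$ be sharp, and let $X_1\otimes\cdots\otimes X_k\to Z$ be an inner anodyne map with fibrant target.
\begin{itemize}
\item[{\rm (i)}] If $G\subset\ho Z$ is facial, with preimages $G_i\subset\ho X_i$, then
$$(X_1)_{G_1}\otimes\cdots\otimes(X_k)_{G_k}\longrightarrow Z_G$$
is a weak equivalence.
\item[{\rm (ii)}] The $\infty$-operad $Z$ is sharp. Each $X_i\to Z$ is an equivalence onto a facial suboperad, and any two of these suboperads have trivial intersection.
\end{itemize}
\end{prop}

\begin{proof}
The functor $(-)_G$ preserves colimits over $Z$. We claim that it preserves inner anodyne maps. Let $A\to Z$ be a dendrex of height $n\geq2$, and let $p\in\ho Z$ be the composite of all its vertices. If $p\in G$, then all the vertices lie in $G$, so $A_G=A$. If $p\notin G$, then $A_G\subset\Lambda^i[A]$ for $0<i<n$. Indeed, a dendrex of $A$ outside this horn contains levels $0$ and $n$, and so also has composite $p$. Thus $\Lambda^i[A]_G\to A_G$ is an inner horn inclusion or an isomorphism, which proves the claim.

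Write $X=X_1\otimes\cdots\otimes X_k$. We have shown that $X_G\to Z_G$ is inner anodyne. Since there are no constants, the class of a corolla $(x_1,\dots,x_k)$ of $X$ is a composite of copies of the classes $[x_i]$, each occurring at least once. So it lies in $G$ if and only if $[x_i]\in G_i$ for all $i$. Moreover, the trees $A_i$ underlying a dendrex of $X$ have non-empty levels, so every vertex of $A_i$ occurs in some vertex of $A_1\times\cdots\times A_k$. Therefore $X_G=(X_1)_{G_1}\otimes\cdots\otimes(X_k)_{G_k}$, and (i) follows.

For (ii), let $D$ be the operad with $D(0)=\emptyset$ and $D(n)=\{0,1\}$ for $n\geq1$, where composition takes the maximum. For $S\subset\{1,\dots,k\}$, send a corolla $(x_1,\dots,x_k)$ to $0$ if $[x_j]=\id$ for all $j\notin S$, and to $1$ otherwise. Since $\{\id\}$ is facial in each $\ho X_j$, this defines a map $X\to ND$. It extends to $Z$, so $Z$ has no constants.

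The operations sent to $0$ form a facial suboperad $G^S\subset\ho Z$. Its preimage in $\ho X_j$ is everything for $j\in S$, and $\{\id\}$ otherwise. By (i), $\bigotimes_{j\in S}X_j\to Z_{G^S}$ is a weak equivalence. The case $S=\emptyset$ shows that $Z$ is sharp, and the case $S=\{i\}$ identifies $X_i$ with a facial suboperad. The last claim is (i) applied to $G^{\{i\}}\cap G^{\{j\}}$.
\end{proof}

\begin{thm}\label{thm:factor}
Let $R$ be a sharp $\infty$-operad.
\begin{itemize}
\item[{\rm (i)}] Suppose that $R\simeq P_1\otimes\cdots\otimes P_k\simeq Q_1\otimes\cdots\otimes Q_l$, with all factors sharp. Then the factors are facial suboperads of $R$, and
$$P_i\simeq\bigotimes_j(P_i\cap Q_j),\qquad Q_j\simeq\bigotimes_i(P_i\cap Q_j).$$
\item[{\rm (ii)}] If moreover all the factors are prime, then $k=l$ and, after reordering, $P_i=Q_i$ as suboperads of $R$.
\item[{\rm (iii)}] If $\ho R$ is finitely generated, then $R$ is a finite tensor product of primes. For any sharp $P$ and $Q$, an equivalence $P\otimes R\simeq Q\otimes R$ then implies $P\simeq Q$.
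\end{itemize}
\end{thm}

\begin{proof}
The factors in (i) are facial by Proposition~\ref{pr:faces}(ii). The two formulas are Proposition~\ref{pr:faces}(i), applied to $P_i$ inside $Q_1\otimes\cdots\otimes Q_l$ and to $Q_j$ inside $P_1\otimes\cdots\otimes P_k$.

If $P_i$ is prime, exactly one intersection $P_i\cap Q_j$ is non-trivial, and it is all of $P_i$. If $Q_j$ is prime too, that intersection is also all of $Q_j$. This proves (ii).

For (iii), fix a finite generating set of $\ho R$. Every non-trivial facial suboperad contains a generator other than the identity, and distinct factors have trivial intersection. So the number of non-trivial factors in a factorization is bounded. In a factorization with the largest possible number, they are all prime.

For cancellation we may thus assume that $R$ is prime. By (i), there are equivalences
$$P\simeq U\otimes V,\qquad R\simeq U'\otimes V',\qquad Q\simeq U\otimes U',\qquad R\simeq V\otimes V'.$$
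If $V'$ is non-trivial, then $U'$ and $V$ are both trivial. Otherwise $U'\simeq R\simeq V$. In either case $P\simeq Q$.
\end{proof}

\begin{ex}
For $1\leq n\leq\infty$, the homotopy operad of the non-unital little $n$-cubes operad is generated by one operation, so this $\infty$-operad is prime. With constants the picture is different. The additivity theorem \cite[Theorem~5.1.2.2]{HA} gives $E_2\simeq E_1\otimes E_1$, and the equivalence $E_1\otimes E_\infty\simeq E_2\otimes E_\infty$ shows that cancellation fails.
\end{ex}

\end{document}
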